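# A RUN-BY-RUN PROOF OF THE COMPLEMENTARY DESIGN THEOREM FOR GENERAL MINIMUM ABERRATION

Claude

*Autonomous unpublished manuscript*

The main theorem of Cheng and Tang (2005) expresses the word length pattern of a broad class of aberration criteria through a pair of complementary designs. Its proof depends on explicit identities that were obtained from the MacWilliams identities and a calculation with Krawtchouk polynomials. This paper gives a short proof of the full theorem, with the same coefficients, that relies on no earlier result. We compare a design with its complement in a single run, where the comparison amounts to adding exponents, and then average over the runs. The coefficients are read off from the binomial theorem. The same argument yields a more compact form of the theorem and extends to designs taken from Hadamard matrices.

**1. Introduction.** The problem studied in this paper is how to determine the aberration of a two-level design from the columns that it leaves out. For the minimum aberration criterion [Fries and Hunter (1980)], such a complementary design theory began with Chen and Hedayat (1996) and Tang and Wu (1996), and Suen, Chen and Wu (1997) made its identities explicit by means of coding theory. Chen and Cheng (1999) treated blocked designs, and Zhu (2003) treated designs with several groups of factors. Nonregular designs were considered by Tang and Deng (1999) and Xu and Wu (2001).

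Cheng and Tang (2005) introduced a class of criteria that covers ordinary fractions, blocked fractions and fractions with important 2-factor interactions. Their main result, Theorem 2 of that paper, is a complementary design identity for the whole class. They deduce it by counting from the identities of Suen, Chen and Wu, which they quote as their Lemma 2. Nearly all the difficulty lies in that lemma, so a simpler proof has to remove the machinery behind it. We do this with an elementary product identity that holds in each run separately.

Section 2 states the theorem, proves it and compares the proof with earlier ones. Section 3, which is not needed for the proof, draws some further conclusions from the product identity.

We close this section with notation. Let $n=2^k$, and let $a_1,\ldots,a_k$ be the $\pm1$ columns of the full $2^k$ factorial, with the run $(+1,\ldots,+1)$ listed first. Columns are multiplied entry by entry. The saturated design $H_k$ consists of the $n-1$ products of nonempty subsets of $\{a_1,\ldots,a_k\}$. Together with the all-ones column $I$, it forms a group. We use two properties of this group.

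(a) Column $I$ has mean 1, and every other column has mean 0.

(b) In every run but the first, $n/2$ of its columns equal $+1$ and $n/2$ equal $-1$.

For (a), switching the level of an $a_s$ that occurs in the column pairs off runs with opposite entries. For (b), some $a_s$ equals $-1$ in the run, and $c\mapsto ca_s$ pairs off columns with opposite entries.

A design is any subset $D$ of $H_k$, and its complement is $\bar D=H_k\setminus D$. A word of $D$ is a subset of $D$ with product $I$, and $A_j(D)$ counts the words of length $j$. Thus $A_0(D)=1$ and $A_1(D)=A_2(D)=0$. We write $[x]$ for the integer part of $x$ and put $\binom{x}{h}=x(x-1)\cdots(x-h+1)/h!$, also when $x$ is negative. Identities in $t$ are identities of formal power series.

**2. The complementary design theorem and its proof.**

2.1. *Statement of the theorem.* Let $H_k=(D_1,D_2,D_3)$ be any partition of the saturated design in which $D_1$ has $m$ columns and $D_2$ has $S$ columns. In applications, $D_1$ carries the main effects of $m$ factors and $D_2$ carries the other effects to be estimated. Write $U=D_2\cup D_3$. Let $B_j$ count the words made of $j$ columns of $D_1$ and one column of $D_2$. The criterion of Cheng and Tang (2005), given in their equation (10), sequentially minimizes $N_2,\ldots,N_m$, where

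$$
N_j=(j+1)A_{j+1}(D_1)+(m-j+1)A_{j-1}(D_1)+B_j. \tag{1}
$$

On the complementary side, let $E_i=\sum_p pE_i^{(p)}$, where $E_i^{(p)}$ counts the words of $U$ that have length $i$ and contain exactly $p$ columns of $D_2$. For $0\le i\le j$, put

$$
b_m(i,j)=(-1)^{j-[(j-i)/2]}\binom{m-n/2}{[(j-i)/2]},
\qquad
r_m(j)=\frac{P_j(0;m)-P_j(n/2;m)}{n},
$$

where $P_j(x;m)=\sum_{s=0}^j(-1)^s\binom xs\binom{m-x}{j-s}$. The coefficients in the theorem are

$$
c_m(0,j)=b_m(0,j)+r_m(j),\qquad c_m(1,j)=c_m(2,j)=0,\qquad c_m(i,j)=b_m(i,j)\quad(3\le i\le j).
$$

THEOREM 1 [Cheng and Tang (2005), Theorem 2]. *For every partition $H_k=(D_1,D_2,D_3)$ and every $j\ge2$,*

$$
\begin{aligned}
N_j={}&\sum_{i=0}^{j+1}\bigl\{(j+1-S)c_m(i,j+1)+Sc_{m+1}(i,j+1)\bigr\}A_i(U)\\
&-\sum_{i=0}^{j+1}c_{m+1}(i,j+1)E_i+(m-j+1)\sum_{i=0}^{j-1}c_m(i,j-1)A_i(U).
\end{aligned}
$$

2.2. *A proof by single runs.* Define

$$
Q_m(t)=(1-t)(1-t^2)^{m-n/2},\qquad
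R_m(t)=\frac{(1+t)^m-(1-t)^{n/2}(1+t)^{m-n/2}}{n}.
$$

By the binomial theorem, $Q_m(t)=\sum_h(-1)^h\binom{m-n/2}{h}\{(-t)^{2h}+(-t)^{2h+1}\}$ and $(1-t)^x(1+t)^{m-x}=\sum_jP_j(x;m)t^j$. Hence

$$
(-t)^iQ_m(t)=\sum_{j\ge i}b_m(i,j)t^j,\qquad R_m(t)=\sum_{j\ge0}r_m(j)t^j. \tag{2}
$$

Let $e$ be the column with 1 in the first run and 0 elsewhere.

LEMMA 1. *If $D\subseteq H_k$ has $m$ columns, then in every run*

$$
\prod_{c\in D}(1+tc)=Q_m(t)\prod_{c\in\bar D}(1-tc)+nR_m(t)\,e. \tag{3}
$$

PROOF. Take a run other than the first, and let $D$ have $u$ plus signs and $v$ minus signs in it, so that $u+v=m$. By (b), $\bar D\cup\{I\}$ has $n/2-u$ plus signs and $n/2-v$ minus signs. Regard the factor $1-t$ of $Q_m(t)$ as the factor belonging to $I$. The right side of (3) is then

$$
(1-t^2)^{u+v-n/2}(1-t)^{n/2-u}(1+t)^{n/2-v}=(1+t)^u(1-t)^v,
$$

which is the left side. In the first run all signs are plus. There the left side is $(1+t)^m$ and the first term on the right is $Q_m(t)(1-t)^{n-1-m}=(1-t)^{n/2}(1+t)^{m-n/2}$. Their difference is $nR_m(t)$. □

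PROOF OF THEOREM 1. Expand the products in (3) and average over the runs. By (a), only the words survive, so

$$
\sum_jA_j(D)t^j=Q_m(t)\sum_iA_i(\bar D)(-t)^i+R_m(t).
$$

Compare coefficients by (2). Since $A_0(\bar D)=1$ and $A_1(\bar D)=A_2(\bar D)=0$, every design $D$ satisfies

$$
A_j(D)=\sum_{i=0}^jc_{|D|}(i,j)A_i(\bar D). \tag{4}
$$

By its definition, $B_j=\sum_{d\in D_2}\{A_{j+1}(D_1\cup\{d\})-A_{j+1}(D_1)\}$. The complement of $D_1\cup\{d\}$ is $U\setminus\{d\}$. A word of $U$ with $p$ columns in $D_2$ lies in $S-p$ of these complements, so $\sum_{d\in D_2}A_i(U\setminus\{d\})=SA_i(U)-E_i$. Therefore (1) and (4) give

$$
N_j=(j+1-S)A_{j+1}(D_1)+(m-j+1)A_{j-1}(D_1)+\sum_{i=0}^{j+1}c_{m+1}(i,j+1)\{SA_i(U)-E_i\}.
$$

Replacing $A_{j+1}(D_1)$ and $A_{j-1}(D_1)$ by their values from (4) gives the theorem. □

No condition on the size or rank of any part was used. In particular, the proof covers $m<n/2$ and the cases in which $D_2$ or $D_3$ is empty.

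2.3. *Comparison with earlier proofs.* Identity (4) is the result of Suen, Chen and Wu (1997) that Cheng and Tang quote. The last paragraph of the proof, which moves one column of $D_2$ at a time into $D_1$, is Cheng and Tang's own reduction in condensed form. What changes is everything on which that reduction rests.

The coding-theoretic derivation of (4) has four stages. The MacWilliams identities convert the word counts of $D$ into the distribution of its row weights. This is rewritten as the distribution of the row weights of $\bar D$. A second use of the MacWilliams identities converts that distribution into the word counts of $\bar D$. Finally, the resulting sums of products of Krawtchouk polynomials are evaluated. In (3), complementation is multiplication by one series $Q_m(t)$ that does not depend on the run, and so it passes straight through the average. No weight distribution is formed, no transform is inverted and no sum remains to be evaluated. The proof also explains the coefficients. The signed binomial coefficients come from $Q_m(t)$, and the two Krawtchouk values are the correction for the first run.

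Two other approaches are available. Zhu (2003) derives and solves a first-order partial differential equation for a multivariate generating function, and Cheng and Tang remark that their theorem is not easily extracted from his formula. Butler (2003) and Xu and Cheng (2008) work with moments. The derivation of Xu and Cheng is short, but it starts from the Pless power moment identities and ends with a triangular system involving Stirling numbers. That system would still have to be solved to obtain the $c_m(i,j)$.

The ingredients of our proof are familiar. Property (b) also underlies the coding and moment approaches. Averaging a product over the runs is the device behind the standard proof of the MacWilliams identities [MacWilliams and Sloane (1977), Chapter 5] and behind the wordlength enumerator of Tang and Xu (2021). The closest argument we know is that of Kosters (2013), who counts the subsets of a finite abelian group with a given sum by evaluating a product over the whole group, one character at a time. For the present group, his computation corresponds to $D=H_k$. The step taken here is to split this product between an arbitrary design and its complement before averaging.

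**3. Further applications of the product identity.**

3.1. *A compact form of the theorem.* For $g\in H_k\cup\{I\}$, let $K_j(D;g)$ count the $j$-subsets of $D$ with product $g$. If we multiply (3) by $g$ before averaging, then (a), (2) and $ge=e$ give

$$
K_j(D;g)=r_m(j)+\sum_{i=0}^jb_m(i,j)K_i(\bar D;g). \tag{5}
$$

Thus one set of coefficients serves every alias set. Relations between such counts and the complementary set were obtained earlier by Cheng and Mukerjee (1998) and Zhang and Mukerjee (2009). Here (5) allows us to dispense with the designs $D_1\cup\{d\}$ and with the second family of coefficients $c_{m+1}$.

Let $m_3$ be the number of columns of $D_3$. Let $M_i$ count the $i$-subsets of $U$ whose product lies in $D_3\cup\{I\}$, so that $M_0=1$ and $M_1=m_3$.

THEOREM 2. *For $j\ge2$,*

$$
N_j=\binom mj-(m_3+1)r_m(j)-\sum_{i=0}^jb_m(i,j)M_i. \tag{6}
$$

*Consequently, for given $k$, $m$ and $S$, sequentially minimizing $N_2,N_3,\ldots,N_m$ is equivalent to sequentially minimizing $-M_2,M_3,\ldots,(-1)^{m+1}M_m$.*

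PROOF. Let $g\in D_1$. Inserting or deleting $g$ matches the $j$-subsets of $D_1$ having product $g$ with the words of length $j+1$ that contain $g$ and the words of length $j-1$ that do not. Hence the first two terms of (1) add up to $\sum_{g\in D_1}K_j(D_1;g)$. The third is $\sum_{g\in D_2}K_j(D_1;g)$. Every $j$-subset has its product in $H_k\cup\{I\}$, so

$$
N_j=\binom mj-\sum_{g\in D_3\cup\{I\}}K_j(D_1;g),
$$

and (5) gives (6). Since $b_m(j,j)=(-1)^j$, the right side of (6) is $(-1)^{j+1}M_j$ plus a fixed function of $M_2,\ldots,M_{j-1}$. This proves the second statement. □

The construction of designs with minimum weak aberration in Theorem 3 of Cheng and Tang (2005) follows from Theorem 2 and a count of pairs similar to theirs. No pair of distinct columns has product $I$. For each $g\in D_3$, the pairs in $U$ with product $g$ are disjoint and do not contain $g$. Therefore $M_2\le m_3(S+m_3-1)/2$. If $U\cup\{I\}$ is a subgroup, these pairs cover $U\setminus\{g\}$ for each $g\in D_3$, so the bound is attained and $N_2$ is minimized.

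EXAMPLE 1. Take $n=16$ and $m=8$. Let $U$ consist of the seven columns generated by $a_1,a_2,a_3$, and let $D_2$ be any four of them. Then $(M_0,\ldots,M_4)=(1,3,9,19,19)$. Since $Q_8(t)=1-t$, the sum in (6) is $(-1)^j(M_{j-1}+M_j)$. Also $r_8(2)=r_8(4)=0$ and $r_8(3)=7$. We obtain

$$
N_2=28-12=16,\qquad N_3=56-28+28=56,\qquad N_4=70-38=32.
$$

These values can be checked from (1). Design $D_1$ has 14 words of length 4 and none of odd length. Each column of $U$ is the product of 4 pairs, no triples and 8 quadruples from $D_1$. Thus $N_2=4\cdot4$, $N_3=4\cdot14$ and $N_4=4\cdot8$.

3.2. *Designs from Hadamard matrices.* Let $(I,D_1,D_2,D_3)$ be any Hadamard matrix of order $n\ge2$. Following Tang and Deng (1999), give each set $w$ of columns the weight $\rho(w)^2$, where $\rho(w)$ is the mean of the product of its columns. Define $A_j$, $B_j$ and $E_i^{(p)}$ by adding these weights over all sets of the required composition, instead of counting words. Define $N_j$ by (1).

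PROPOSITION 1. *With these definitions, Theorem 1 holds for every such Hadamard matrix.*

PROOF. Replace each column $c$ by $c\otimes c$, whose entries are indexed by ordered pairs of runs. The product of the columns in $w$ then has mean $\rho(w)^2$, which takes the place of (a). A pair of equal runs gives a row of plus signs, and such rows make up a fraction $1/n$ of all rows. Every other row satisfies (b), because the rows of a Hadamard matrix are orthogonal. So Lemma 1 holds with $e$ the indicator of the pairs of equal runs, and $ne$ still has mean 1. Orthogonality of the columns gives $A_1=A_2=0$. The proof of Theorem 1 now applies, with each set counted according to its weight. □

Related complementary results for nonregular designs are given by Tang and Deng (1999) and Xu and Wu (2001) for one group of factors, and by Ai and He (2006) for two groups.
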